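# A short proof of the existence of strange non-chaotic attractors in forced saddle-node bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann proved that a $C^2$-open class of families of quasi-periodically forced monotone interval maps has a sink-source orbit, and hence a strange non-chaotic attractor, at a critical parameter. We give a short, self-contained proof. The multiscale construction is replaced by a counting lemma for $\pm1$ walks and a midpoint inequality. The result holds on tori of every dimension, with Fuhrmann's dependence of constants. The Diophantine condition can be weakened to one of Brjuno type.

## 1. Introduction

### 1.1 Previous results

Consider a skew product $(\theta,x)\mapsto(\theta+\omega,f_\theta(x))$, where $\theta\in\mathbb T^d$ and each $f_\theta$ is an increasing interval map. Write $f^k_\theta$ for the fibre maps of its $k$-th iterate. An *invariant graph* is a measurable function $\phi$ with $f_\theta(\phi(\theta))=\phi(\theta+\omega)$. Its Lyapunov exponent is
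$$\lambda(\phi)=\int\log\partial_xf_\theta(\phi(\theta))\,d\theta .$$
A non-continuous invariant graph is a *strange non-chaotic attractor* (SNA) if $\lambda<0$, and a *strange non-chaotic repeller* (SNR) if $\lambda>0$. A *sink-source orbit* is an orbit whose fibre Lyapunov exponent is positive both forwards and backwards in time.

Early rigorous examples of SNAs include those of Herman [H] and Keller [K]. Bjerklöv [B] proved their creation in a saddle-node bifurcation for Schrödinger cocycles with $C^2$ potentials. Jäger [J1] did so for interval maps whose forcing has a sharp peak, and showed that a sink-source orbit forces an SNA and an SNR. The general $C^2$-open result is due to Fuhrmann [F1, Theorem 3.1].

Fuhrmann's proof uses the multiscale method of Young [Y], Bjerklöv [B] and Jäger [J2]. The later papers [FGJ, F2] build on it, and recent work on circle maps [R] uses the same method. I know of no simpler proof in the literature.

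### 1.2 Hypotheses

Fix $e^-<e^+<c^-<c^+$ and put
$$E=[e^-,e^+],\qquad C=[c^-,c^+],\qquad \Gamma=[e^-,c^+].$$
Fix $\alpha>1$ and $p,s,S>0$, and put $a=\alpha^{-2/p}$ and $B=\alpha^p$. The symbol $\partial_\vartheta$ denotes the $\theta$-derivative in an arbitrary unit direction. We consider maps $f$ that are $C^2$ on $\mathbb T^d\times\Gamma$ and satisfy the following there, for some closed set $I\subset\mathbb T^d$.

- **(H1)** $f_\theta(e^-)\le e^-$ and $f_\theta(c^+)\le c^+$ for all $\theta$, and $f_\theta(e^+)\ge c^-$ for $\theta\notin I$.
- **(H2)** $1/B\le\partial_xf\le B$ on $\Gamma$, $\ \partial_xf\le a$ on $C$, and $\partial_xf\ge1/a$ on $E$.
- **(H3)** $I$ is convex (any two of its points are joined by a straight segment in $I$), and $\partial_\vartheta^2f\ge s$ on $I\times C$.
- **(H4)** $|\partial_\vartheta f|\le S$, $\ |\partial_\vartheta^2f|\le S^2$, $\ |\partial_\vartheta\partial_xf|\le S\rho$ and $|\partial_x^2f|\le\rho$, where $\rho=a$ on $C$ and $\rho=B^2$ elsewhere.
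- **(H5)** For $\theta\notin I$, the inverse $g_\theta=(f_\theta)^{-1}$ satisfies $|\partial_x^2g|\le a$ and $|\partial_\vartheta\partial_xg|\le Sa$ on $E$.

By (H1), $g_\theta$ maps $E$ into $E$ for $\theta\notin I$.

A family $(f_\beta)_{\beta\in[\beta_-,\beta_+]}$, continuous in $(\beta,\theta,x)$, is *admissible* if each $f_\beta$ satisfies (H1)–(H5) with some set $I_\beta$, and

- **(H6)** $f_{\beta_-,\theta}(c^-)\ge e^+$ for all $\theta$, and $f_{\beta_+,\theta}(c^+)\le e^-$ for some $\theta$.

Fuhrmann's assumptions $(\mathcal A1)$–$(\mathcal A16)$ imply admissibility on his parameter interval $[\beta_-(0),\beta_+(0)]$, with $I_\beta=\mathcal I_{0,\beta}$:

| Here | In [F1] |
|---|---|
| (H1) | $\mathcal A4$, $\mathcal A8$ |
| (H2) | $\mathcal A1$–$\mathcal A3$ |
| (H3) | $\mathcal A9$, $\mathcal A10$ |
| (H4) | $\mathcal A11$–$\mathcal A14$ |
| (H5) | $\mathcal A15$, $\mathcal A16$ |
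| continuity and (H6) | $\mathcal A5$, $\mathcal A7$, definition of $\beta_\pm(0)$ |

### 1.3 Results

Let $\|\cdot\|$ be the distance to $0$ in $\mathbb T^d$, and define the return time
$$R(\delta)=\min\{k\ge1:\|k\omega\|\le\delta\}.$$
Given an integer $K>1+3p^2$ and a number $\nu>0$, put
$$\gamma=\frac2p\Big(1-\frac1K\Big)-\frac{6p}K>0,\qquad q=\alpha^{-\gamma}=a^{1-1/K}B^{6/K},$$
$$\delta_n=\big(8(|C|+|E|)\,q^{n-1}/\nu\big)^{1/2}\qquad(n\ge2).$$

**Theorem 1.** *Let $(f_\beta)$ be admissible, and assume:*

- *(i) $R(2\operatorname{diam}I_\beta)>4K$ for all $\beta$;*
- *(ii) $q\le1/6$ and $s-17S^2q\ge\nu$;*
- *(iii) $\sum_{n\ge2}1/R(\delta_n)\le\frac1{4K(4K+1)}$.*

*Then there are a parameter $\beta_c$ and a point $(\theta_*,x_*)$, whose full $f_{\beta_c}$-orbit lies in $\mathbb T^d\times\Gamma$, such that*
$$\partial_xf^{\,k}_{\beta_c,\theta_*}(x_*)\ge q^{-|k|}\qquad(k\in\mathbb Z).$$
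*Moreover, $f_{\beta_c}$ has semicontinuous invariant graphs $v\le u$ with values in $\Gamma$, such that $v(\theta_*)=u(\theta_*)=x_*$ and*
$$\lambda(u)\le\log q<0<-\log q\le\lambda(v).$$
*It has no continuous invariant graph with values in $\Gamma$. In particular, $u$ is an SNA and $v$ is an SNR.*

Condition (i) says that $I_\beta$ is small. Conditions (ii) and (iii) say that $\alpha$ is large. Fuhrmann's main theorem follows at once.

**Corollary 2** ([F1, Theorem 3.1]). *Suppose $\|k\omega\|\ge\mathscr C|k|^{-\eta}$ for all $k\neq0$. There are $\varepsilon_0=\varepsilon_0(p,\mathscr C,\eta)>0$ and $\alpha_0=\alpha_0(s,S,p,|C|,|E|,\mathscr C,\eta)$ with the following property. Every admissible family with $\alpha>\alpha_0$ and $\operatorname{diam}I_\beta<\varepsilon_0$ for all $\beta$ has, at some parameter, a sink-source orbit, an SNA and an SNR in $\mathbb T^d\times\Gamma$.*

In [F1] the sets $I_\beta$ increase with $\beta$, so only $I_{\beta_+}$ has to be checked.

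*Proof.* Take $K=\lfloor3p^2\rfloor+2$, $\ \varepsilon_0=\frac12\mathscr C(4K)^{-\eta}$ and $\nu=s/2$. Then (i) holds. Since $1/R(\delta)\le(\delta/\mathscr C)^{1/\eta}$, the sum in (iii) is bounded by a geometric series that tends to $0$ with $q$. So (ii) and (iii) hold for large $\alpha$. ∎

Section 5 deduces the refined form of this theorem in [F1, §4.3] and the open-set theorem from the introduction of [F1].

### 1.4 What is new

The main contribution is the proof. The argument in [F1] constructs time scales, critical regions and nested parameter intervals together. It propagates two recurrence conditions and five geometric conditions, and it estimates second derivatives of long iterates by triple sums.

Here the combinatorics and the geometry are two independent lemmas.

- **Counting.** If the peaks of a $\pm1$ walk are well separated, the walk is almost monotone on each side of a high peak.
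- **Geometry.** Two finite sink-source segments have exponentially close base points. Otherwise the orbits over the midpoint would leave $\Gamma$.

A one-paragraph induction joins the lemmas, and compactness gives the critical parameter. The SNA and SNR are obtained directly, so the proof of Theorem 1 quotes no result from the literature. It needs no monotonicity in $\beta$, and it covers Brjuno frequencies.

The use of sink-source orbits comes from [J1]. The idea that convexity in $\theta$ confines them to a small set comes from [B, F1]. Iterating the boundary lines is standard [K, AJ], and the matching in Section 2 is the familiar matching of brackets.

Throughout Sections 2–4 we write $\varepsilon=1/(4K)\le1/8$ and $[t]_+=\max(t,0)$.

## 2. The counting lemma

A *walk* is a sequence $(H_k)_{k\in\mathbb Z}$ with steps $H_k-H_{k-1}=\pm1$. For $n\ge1$, a time $t$ is an *$n$-peak* if, on each side of $t$, the walk reaches the level $H_t-n$ without first exceeding $H_t$. An $n$-peak is also a $j$-peak for $1\le j\le n$.

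**Matching.** Take an up-step from time $k-1$ to time $k$. Suppose the walk later returns to the level $H_{k-1}$, for the first time at $k'$. Choose a highest point $t\in[k,k')$ and put $j=H_t-H_{k-1}$. Then $t$ is a $j$-peak, and we *match* the up-step to the pair $(t,j)$.

The matching is injective, because $k-1$ is the last time before $t$ at the level $H_t-j$. Reversing time gives a matching for down-steps.

**Lemma 3.** *Suppose that, for each $j<n$, distinct $j$-peaks of a walk are at least $R_j$ apart, where $\sum_{j<n}1/R_j\le\varepsilon$. Let $0$ be an $n$-peak and let $0\le i<n$. Then at most $\frac32\varepsilon i$ of the $i+1$ steps after time $0$ go up, and at most $\frac32\varepsilon i$ of the $i+1$ steps before time $0$ go down.*

*Proof.* Let $m+1$ be the first positive time at the level $H_0-i-1$. On $[0,m]$ we have $H_0-i=H_m\le H_k\le H_0$. If this interval contains $N$ up-steps, then $m=i+2N$.

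Each of these up-steps is matched to a pair $(t,j)$ with $0<t<m$ and $j\le i$. Since $0$ is itself a $j$-peak, there are at most $m/R_j$ such pairs for each $j$. Hence $N\le\varepsilon(i+2N)$, and so $N\le\frac32\varepsilon i$.

The first $i+1$ steps lie in $[0,m+1]$, and the step from $m$ to $m+1$ goes down. This proves the first claim. The second follows by reversing time. ∎

## 3. The midpoint lemma

Fix one member $f$ of the family in Theorem 1, with its set $I$. By (ii) and (H2), we have $a\le q\le1/6$ and $B\ge1/a\ge6$.

We say that $f$ *survives $N$ steps* if $f^k_\theta(c^+)\in\Gamma$ for all $\theta$ and all $0\le k\le N$. By (H1), an orbit can leave $\Gamma$ only by falling below $e^-$.

A *chain* is a sequence $(\theta_k,x_k)_{k\in\mathbb Z}$ in $\mathbb T^d\times\Gamma$ with
$$\theta_k=\theta_0+k\omega,\qquad f_{\theta_k}(x_k)\le x_{k+1}.$$
Thus a chain is an orbit that may jump upwards. We call $\theta_0$ its *base point*. By (H1),
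$$\theta_k\notin I\ \text{ and }\ x_k\ge e^+\quad\Longrightarrow\quad x_{k+1}\in C.\tag{1}$$

A chain is *$n$-balanced* if, for each $0\le i<n$,

- at most $\frac32\varepsilon i$ of $x_0,x_{-1},\dots,x_{-i}$ are $<e^+$, and
- at most $\frac32\varepsilon i$ of $x_1,x_2,\dots,x_{i+1}$ are $>e^+$.

This is a closed condition. The case $i=0$ says $x_0\ge e^+\ge x_1$, so $\theta_0\in I$ by (1).

**Good times.** Let $T=\{k\ne0:\|k\omega\|\le\operatorname{diam}I\}$. For $k\notin T\cup\{0\}$, the set $I+k\omega$ is disjoint from $I$. By (i), distinct elements of $T\cup\{0\}$ are more than $1/\varepsilon$ apart.

Given two $n$-balanced chains $(\theta_k,x_k)$ and $(\theta'_k,x'_k)$, we define good times as follows.

- A time $k\le0$ is *good* if $k-1\notin T$ and $x_{k-1},x'_{k-1}\ge e^+$. Then $x_k,x'_k\in C$ by (1).
- A time $k\ge1$ is *good* if $k\notin T$ and $x_{k+1},x'_{k+1}\le e^+$. Then $x_k,x'_k\in E$ by (1).

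All other times are *bad*. For $1\le i<n$, each of the intervals $[1-i,0]$ and $[1,i]$ contains at most $\varepsilon i+3\varepsilon i=i/K$ bad times. In particular, $0$ and $1$ are good when $n\geq2$. Put $r_k=a$ at good times and $r_k=B^6$ at bad times. Then
$$r_{1-i}\cdots r_0\le q^i,\qquad r_1\cdots r_i\le q^i\qquad(1\le i<n).\tag{2}$$

**Lemma 4.** *Let $n\ge2$, and suppose $f$ survives $2n$ steps. Then the base points of any two $n$-balanced chains are at most $\delta_n$ apart.*

*Proof.* Join $\theta_0$ to $\theta'_0$ by a segment in $I$, of length $\delta$ and direction $\vartheta$. Let $\bar\theta_0$ be its midpoint, and put $\bar\theta_k=\bar\theta_0+k\omega$ and $h=S\delta$.

Let $\ell$ be the first good time in $[2-n,0]$ and $m$ the last good time in $[1,n-1]$. Since $r_k>1$ at bad times, (2) gives
$$r_\ell\cdots r_0\le q^{n-1},\qquad r_1\cdots r_m\le q^{n-1}.\tag{3}$$

**Step 1: remove unnecessary jumps.** We lower the past and raise the future, up to barriers $o_k$ common to both chains. For $k\le0$, put $o_k=c^-$ if $k$ is good and $o_k=e^-$ otherwise. For $k\ge1$, put $o_k=e^+$ if $k-1$ is good and $o_k=c^+$ otherwise. Define
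$$
\begin{aligned}
y_\ell&=c^-,& y_{k+1}&=\max\{f_{\theta_k}(y_k),\,o_{k+1}\}&&(\ell\le k<0),\\
y_{m+1}&=e^+,& y_k&=\max\{y\in[e^-,o_k]:f_{\theta_k}(y)\le y_{k+1}\}&&(1\le k\le m).
\end{aligned}
$$
By induction, $o_k\le y_k\le x_k$ for $k\le0$, and $x_k\le y_k\le o_k$ for $k\ge1$. Hence $f_{\theta_k}(y_k)\le y_{k+1}$ for all $\ell\le k\le m$, including $k=0$. At good times $k\le0$ we have $y_k\in C$. At good times $k\ge1$ we have $y_{k+1}\in E$, and so $y_k\in E$ by (1).

Define $y'_k$ in the same way over $\theta'_k$.

**Step 2: compare with an orbit over the midpoint.** By survival, there is a true orbit $z_\ell,\dots,z_{m+1}$ in $\Gamma$ over the points $\bar\theta_k$. Put
$$\Delta_k=|y_k-y'_k|,\qquad\bar y_k=\tfrac12(y_k+y'_k),\qquad w_k=8(z_k-\bar y_k).$$
Every $\varphi\in C^2[0,1]$ satisfies
$$\tfrac12\big(\varphi(0)+\varphi(1)\big)=\varphi(\tfrac12)+\tfrac18\varphi''(\xi)\quad\text{for some }\xi\in[0,1].\tag{4}$$
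Apply this to $f$ along the segment from $(\theta_k,y_k)$ to $(\theta'_k,y'_k)$, and call the resulting second derivative $D_k$. We get $f_{\bar\theta_k}(\bar y_k)\le\bar y_{k+1}-D_k/8$. The mean value theorem and (H4) now give
$$w_{k+1}\le\mu_kw_k-D_k,\qquad|D_k-\delta^2\partial_\vartheta^2f|\le\rho_k(2h\Delta_k+\Delta_k^2).\tag{5}$$
Here $\mu_k$ is a value of $\partial_xf_{\bar\theta_k}$ between $\bar y_k$ and $z_k$, and $\partial_\vartheta^2f$ is evaluated at a point of the segment. We have set $\rho_k=a$ at good times $k\le0$, and $\rho_k=B^2$ otherwise.

**Step 3: the past.** Put $U_k=[w_k]_++3\Delta_k^2+h^2$. If $k\le0$ is good and $w_k>0$, then $\bar y_k$ and $z_k$ both lie in $C$. Thus $\mu_kw_k\le\rho_k[w_k]_+$ for all $\ell\le k\le0$, and (5) gives
$$w_{k+1}\le\rho_k\big([w_k]_++2\Delta_k^2+h^2\big)-\delta^2\partial_\vartheta^2f.\tag{6}$$
For $\ell\le k<0$ we also have $\Delta_{k+1}\le\rho_k\Delta_k+h$, since $\max\{\cdot,o_{k+1}\}$ is $1$-Lipschitz. As $|\delta^2\partial_\vartheta^2f|\le h^2$, it follows that
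$$U_{k+1}\le\rho_k\big([w_k]_++2\Delta_k^2+h^2\big)+6\rho_k^2\Delta_k^2+8h^2\le r_kU_k+8h^2 .$$
The last inequality uses $6a^2\le a$ at good times and $B^2+2B^4\le B^6$ at bad times. Since $U_\ell\le8|C|+h^2$, iterating with (2) and (3) yields
$$r_0U_0\le8|C|q^{n-1}+\frac{8q}{1-q}\,h^2.\tag{7}$$

**Step 4: the future.** Put $V_k=[-w_k]_++3\Delta_k^2$. We claim that
$$V_k\le r_k(V_{k+1}+6h^2)\qquad(1\le k\le m).\tag{8}$$
If, say, $y_k<y'_k$, then $y_k<o_k$ and so $f_{\theta_k}(y_k)=y_{k+1}$. Therefore $f_{\theta_k}(y'_k)-f_{\theta_k}(y_k)\le\Delta_{k+1}+h$. By (H2),
$$\Delta_k\le B(\Delta_{k+1}+h)\ \text{ always},\qquad\Delta_k\le a(\Delta_{k+1}+h)\ \text{ if $k$ is good}.$$

*Suppose $k$ is bad.* By (5), $[-w_k]_+\le B\big([-w_{k+1}]_++|D_k|\big)$, where
$$|D_k|\le B^2(\Delta_k+h)^2\le B^4(\Delta_{k+1}+2h)^2\le B^4(3\Delta_{k+1}^2+6h^2).$$
Adding $3\Delta_k^2\le6B^2(\Delta_{k+1}^2+h^2)$ gives (8), because $B^5+2B^2\le B^6$.

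*Suppose $k$ is good.* The segment from $(\theta_k,y_{k+1})$ to $(\theta'_k,y'_{k+1})$ lies in $(I+k\omega)\times E$, where (H5) applies. There $\partial_xg\le a$, and differentiating $g_\theta\circ f_\theta=\mathrm{id}$ twice gives
$$|\partial_\vartheta^2g|=\big|2\,\partial_\vartheta\partial_xg\;\partial_\vartheta f+\partial_x^2g\,(\partial_\vartheta f)^2+\partial_xg\;\partial_\vartheta^2f\big|\le4S^2a .$$
We have $y_k\le g_{\theta_k}(y_{k+1})$, and likewise with primes. Applying (4) to $g$ gives
$$8\big(\bar y_k-g_{\bar\theta_k}(\bar y_{k+1})\big)\le a(4h^2+2h\Delta_{k+1}+\Delta_{k+1}^2)\le a(5h^2+2\Delta_{k+1}^2).$$
Also
$$8\big(g_{\bar\theta_k}(\bar y_{k+1})-z_k\big)\le a[-w_{k+1}]_+ .$$
Indeed, the left side is positive only if $z_{k+1}<\bar y_{k+1}$, and then both of these points lie in $E$. Adding the last two inequalities to $3\Delta_k^2\le a(\Delta_{k+1}^2+h^2)$ gives (8).

Since $V_{m+1}\le8|E|$, iterating (8) with (2) and (3) yields
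$$V_1\le8|E|q^{n-1}+\frac{6q}{1-q}\,h^2.\tag{9}$$

**Step 5: time zero.** For $k=0$ the segment lies in $I\times C$, so $\partial_\vartheta^2f\ge s$ in (6). Hence
$$-V_1\le w_1\le r_0U_0-s\delta^2 .$$
By (7), (9) and $14/(1-q)\le17$,
$$s\delta^2\le8(|C|+|E|)q^{n-1}+17S^2q\,\delta^2 .$$
Condition (ii) now gives $\delta\le\delta_n$. ∎

## 4. Proof of Theorem 1

### 4.1 Peaks are balanced

Continue with a fixed member $f$ of the family, and put $\delta_1=\operatorname{diam}I$. By (i) and (iii),
$$\sum_{j\ge1}\frac1{R(\delta_j)}\le\frac1{4K+1}+\frac1{4K(4K+1)}=\varepsilon.\tag{10}$$
Associate a walk to each chain: $H_k-H_{k-1}=+1$ if $x_k\ge e^+$, and $-1$ otherwise. Let $P_n$ be the set of base points of chains with an $n$-peak at time $0$.

**Lemma 5.** *If $f$ survives $2n$ steps, then every chain with an $n$-peak at $0$ is $n$-balanced, and $\operatorname{diam}P_n\le\delta_n$.*

*Proof.* Assume the statement for all $j<n$. If $t\ne t'$ are $j$-peaks of one chain, then $\theta_t,\theta_{t'}\in P_j$, and so $|t-t'|\ge R(\delta_j)$. Lemma 3 and (10) give the first claim. The second follows from $P_1\subset I$ if $n=1$, and from Lemma 4 if $n\ge2$. ∎

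### 4.2 The critical parameter

The map $f_{\beta_-}$ survives forever. Indeed, by (i), two consecutive base points never both lie in $I_{\beta_-}$. So by (1) and (H6), an orbit starting at $c^+$ is in $C$ at each visit to $I_{\beta_-}$ and never falls below $e^+$.

For $n\ge1$, the parameters for which $f_\beta$ survives $2n$ steps therefore form a non-empty compact set. Let $\beta_n$ be its maximum. The numbers $\beta_n$ decrease to a limit $\beta_c$, and $f_{\beta_c}$ survives forever.

At the parameter $\beta_n$, some orbit runs from $c^+$ exactly to $e^-$ in at most $2n$ steps. This follows from (H6) if $\beta_n=\beta_+$, and otherwise from the maximality of $\beta_n$ and the compactness of $\mathbb T^d$.

Extend this orbit segment by the constant $c^+$ in the past and the constant $e^-$ in the future. By (H1), the result is a chain. Its walk tends to $-\infty$ in both directions, so it has a highest point, which is an $n$-peak. Shift that point to time $0$. By Lemma 5, the chain is then $n$-balanced.

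Let $n\to\infty$ along a subsequence that converges in $\mathbb T^d\times\Gamma^{\mathbb Z}$. The limit is a chain $(\theta_k,x_k)$ for $f:=f_{\beta_c}$ that is $n$-balanced for every $n$.

### 4.3 The sink-source orbit

The continuous functions $u_k(\theta)=f^k_{\theta-k\omega}(c^+)$ take values in $\Gamma$ and decrease to an invariant graph $u$. Define
$$v_0=e^-,\qquad v_{k+1}(\theta)=(f_\theta)^{-1}\big(v_k(\theta+\omega)\big).$$
By (H1) and induction, the $v_k$ are well defined and continuous, with $v_k\le v_{k+1}\le u$. They increase to an invariant graph $v\le u$. Both limits are semicontinuous.

Define the weights $r_k$ using two copies of the chain from §4.2. Then (2) holds for all $i\ge1$. Let $(z_k)_{k\in\mathbb Z}$ be any true orbit in $\Gamma$ over $(\theta_k)$, for example $z_k=u(\theta_k)$. By (H2),
$$
\begin{aligned}
[z_{k+1}-x_{k+1}]_+&\le r_k\,[z_k-x_k]_+&&(k\le0),\\
[x_k-z_k]_+&\le r_k\,[x_{k+1}-z_{k+1}]_+&&(k\ge1).
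\end{aligned}
$$
The differences are bounded, so (2) forces $z_k\le x_k$ for $k\le1$ and $x_k\le z_k$ for $k\ge1$. By monotonicity and the chain inequality, the first relation propagates forwards and the second backwards. Hence $x_k=z_k$ for all $k$.

So the chain is a true orbit, and it is the only orbit in $\Gamma$ over $(\theta_k)$. Along it, $\partial_xf\le r_k$ for $k\le0$ and $\partial_xf\ge1/r_k$ for $k\ge1$. By (2), the point $(\theta_*,x_*)=(\theta_1,x_1)$ satisfies the derivative bound of Theorem 1. By uniqueness, $u(\theta_*)=v(\theta_*)=x_*$.

### 4.4 The graphs are strange

A continuous invariant graph $\phi$ with values in $\Gamma$ would contain this orbit. The continuous function $\theta\mapsto\log\partial_xf_\theta(\phi(\theta))$ would then have forward Birkhoff averages at least $-\log q$ at $\theta_*$, and backward averages at most $\log q$.

This is impossible. For a torus translation, the forward and backward averages of a continuous function have the same limit at every point. This is clear for characters, and follows in general by uniform approximation.

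Consequently $u$ and $v$ do not even agree almost everywhere with a continuous function, since such a function would itself be an invariant graph with values in $\Gamma$.

### 4.5 The Lyapunov exponents

By Lemma 5, the translates $\overline{P_j}+k\omega$ with $0\le k<R(\delta_j)$ are pairwise disjoint. So $\sum_j\operatorname{Leb}(\overline{P_j})\le\varepsilon$ by (10). In the same way, $\operatorname{Leb}(I)\le\varepsilon$.

For $\theta\in\mathbb T^d$, take the chain equal to $c^+$ for $k\le0$ and to $u_k(\theta+k\omega)$ for $k\ge0$. Its walk tends to $-\infty$ in the past, so every down-step is matched. A down-step ending in $[1,N]$ is matched to a pair $(t,j)$ with $0\le t<N$. Thus
$$\#\{1\le k\le N:u_k(\theta+k\omega)<e^+\}\le\sum_{j\ge1}\sum_{t=0}^{N-1}\mathbf 1_{\overline{P_j}}(\theta+t\omega).$$
Integrating gives $\frac1N\sum_{k=1}^N\operatorname{Leb}\{u_k<e^+\}\le\varepsilon$. These sets increase to $\{u<e^+\}$, so $\operatorname{Leb}\{u<e^+\}\le\varepsilon$.

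For $v$, take the chain equal to $v_{1-k}(\theta+k\omega)$ for $k\le1$ and to $e^-$ for $k\ge1$. Each up-step ending in $[1-N,0]$ is matched to a pair $(t,j)$ with $t\in[1-N,0]$. The same integration gives $\operatorname{Leb}\{v>e^+\}\le\varepsilon$.

By (1), the sets $\{u\notin C\}$ and $\{v\notin E\}$ therefore have measure at most $2\varepsilon\le1/K$. By (H2), both $\lambda(u)$ and $-\lambda(v)$ are at most
$$\Big(1-\frac1K\Big)\log a+\frac1K\log B\le\log q .$$
This proves Theorem 1. ∎

## 5. Further consequences

### 5.1 Brjuno frequencies

Suppose only that
$$\sum_{n\ge1}1/R(2^{-n})<\infty.\tag{11}$$
Fix $K$ and $\nu$ as in Corollary 2. Condition (i) holds when the sets $I_\beta$ are small. For any $M$ and all large $\alpha$, we have $\delta_n\le2^{-n-M}$ for every $n\ge2$. The sum in (iii) is then bounded by a tail of (11). So **Corollary 2 holds under (11)**, with $\varepsilon_0$ and $\alpha_0$ depending on $\omega$ in place of $(\mathscr C,\eta)$.

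For $d=1$, every Brjuno number satisfies (11). Indeed, $R(\delta)$ is always a continued fraction denominator $Q_k$, and $\|Q_k\omega\|\ge1/(2Q_{k+1})$. So the sum in (11) is at most $\sum_k\log_2(2Q_{k+1})/Q_k$.

### 5.2 Fuhrmann's refined statement

The theorem in [F1, §4.3] lets $\alpha_0$ depend on $s$ and $S$ only through one quantity $\nu$. For Diophantine $\omega$ and integers $K_0,M_0\ge2$, it assumes
$$2\operatorname{diam}I_\beta<\mathscr C(2K_0M_0)^{-\eta},\qquad\nu:=s-cS^2\alpha^{-\gamma'}>0 .$$
Here $\gamma'=\frac2p(1-\tau)-5p\tau$ with $\tau=1-(1-1/K_0)^2$. The explicit constant $c$ is defined when $\gamma'>0$, and it is at least $22$.

Apply Theorem 1 with $K=K_0$ and this $\nu$. The first assumption gives (i). Since $\tau\ge3/(2K)$, we have $\gamma>\gamma'>0$. Hence $K>1+3p^2$ and $s-17S^2q\ge\nu$. As in Corollary 2, the remaining conditions hold for $\alpha>\alpha_0(\nu,K_0,p,|C|,|E|,\mathscr C,\eta)$. This proves the refined statement.

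### 5.3 An open set of non-smooth bifurcations

As in [F1], the bifurcation is described by the following general result. It says nothing about which of its two alternatives occurs.

**Theorem** ([AJ, Theorem 6.1], in the form used in [F1, §2.2]). *Let $(f_\beta)_{\beta\in[0,1]}$ satisfy the following on the strip $\mathbb T^d\times\Gamma$.*

- *The functions $f$, $\partial_xf$, $\partial_x^2f$, $\partial_\beta f$ are continuous in $(\beta,\theta,x)$, with $\partial_xf>0$, $\partial_x^2f<0$ and $\partial_\beta f<0$.*
- *$f_{\beta,\theta}(e^-)\le e^-$ and $f_{\beta,\theta}(c^+)\le c^+$.*
- *$f_0$ has two distinct continuous invariant graphs in the strip, and $f_1$ has no invariant graph there.*

*Then there is $\beta^*$ such that the strip contains two continuous invariant graphs for $\beta<\beta^*$, and no invariant graph for $\beta>\beta^*$. At $\beta^*$ it contains, up to null sets, either one invariant graph with zero exponent or a pinched attractor–repeller pair.*

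"Pinched" means that the two graphs meet. The second alternative is called a *non-smooth saddle-node bifurcation*.

Let $X$ be a non-degenerate interval. Consider families of monotone $C^2$ skew products on $\mathbb T^d\times X$ with rotation vector $\omega$, depending $C^1$ on $\beta\in[0,1]$. Equip them with the distance
$$\sup_\beta\big(\|f_\beta-\tilde f_\beta\|_{C^2}+\|\partial_\beta f_\beta-\partial_\beta\tilde f_\beta\|_{C^0}\big).$$

**Corollary 6.** *If $\omega$ satisfies (11), in particular if it is Diophantine, then a non-empty open set of these families undergoes a non-smooth saddle-node bifurcation.*

*Proof.* With $\operatorname{arccot}=\frac\pi2-\arctan$, put
$$f_{\beta,\theta}(x)=W_\beta(\theta)-\operatorname{arccot}(\alpha x),\qquad W_\beta(\theta)=\frac12-\frac{1+\beta}{12}\Big(2+\frac1d\sum_{i=1}^d\cos2\pi\theta^{(i)}\Big).$$
Then $0\le W_\beta\le\frac12$ and $W_0\ge\frac14$, and $W_\beta(\theta)$ vanishes only at $(\beta,\theta)=(1,0)$. After an affine change of coordinate we may assume $X\supset[-\pi,1]$, so these maps preserve $X$.

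Take $p=3$ and $K=29$, and choose the following independently of $\alpha$:

- a closed ball $I$ about $0$ satisfying (i), so small that $\partial_\vartheta^2W_\beta>s$ on $I$ for some $s>0$;
- $S$ with $|\partial_\vartheta W_\beta|<S$ and $|\partial_\vartheta^2W_\beta|<S^2$;
- $c^-\in(0,\frac18)$ with $W_\beta\ge2c^-$ outside $I$;
- $L>1$ with $\operatorname{arccot}L<c^-$.

Put $e^-=1/\alpha$, $e^+=L/\alpha$ and $c^+=1$. For large $\alpha$, (H1), (H3) and (H6) hold strictly, and $f_{0,\theta}(e^+)>c^-$ for all $\theta$.

The derivative $\partial_xf=\alpha/(1+\alpha^2x^2)$ lies in $[1/(2\alpha),\alpha]$ on $\Gamma$. It is $O(1/\alpha)$ on $C$ and at least $\alpha/(1+L^2)$ on $E$. The derivative $\partial_x^2f$ is negative and $O(\alpha^2)$ on $\Gamma$, and $O(1/\alpha)$ on $C$. The mixed derivative $\partial_\vartheta\partial_xf$ vanishes. For $\theta\notin I$ and $x\in E$,
$$g_\theta(x)=\alpha^{-1}\cot\big(W_\beta(\theta)-x\big),\qquad W_\beta(\theta)-x\in[c^-,\tfrac12],$$
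so the second derivatives of $g$ are $O(1/\alpha)$.

Since $a=\alpha^{-2/3}$ and $B=\alpha^3$, we can fix $\alpha$ so large that all inequalities in (H1)–(H6) hold with a uniform margin, and (ii) and (iii) hold with $\nu=s/2$. The inequalities $\partial_x^2f<0$, $\partial_\beta f<0$ and $f_{0,\theta}(e^+)>c^-$ also have a uniform margin. All of them therefore persist in a neighbourhood of this family, with the same $I$ and the same constants.

Take any family in that neighbourhood. The graph transform of $f_0$ is a contraction on continuous $C$-valued graphs, and its inverse is a contraction on continuous $E$-valued graphs. So $f_0$ has two continuous invariant graphs in the strip. The map $f_1$ has none, because $f_{1,0}(c^+)<e^-$. Thus the quoted theorem applies.

By Theorem 1, $f_{\beta_c}$ has invariant graphs in the strip, but no continuous one. Hence $\beta_c=\beta^*$. Since $\lambda(u)<0<\lambda(v)$, the bifurcation is non-smooth. ∎
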